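# Levin's problem and the Wiener Tauberian theorem in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $L^1(\mathbb R_+)$, and in $L^1(G/\!/K)$ for a semisimple group $G$ of real rank one, a function generates a dense ideal if its transform has no zeros and does not decay too fast. We show that this principle fails in several variables. For $d\ge2$, every function in $L^1(\mathbb R_+^d)$ has a non-cyclic perturbation whose Laplace transform differs from the original by a factor uniformly close to 1. Hence Levin's problem on translates of functions of two variables has no solution of Nyman's type. We also show that the genuine Wiener Tauberian theorem fails on every semisimple group of real rank at least two. Finally, a moment of arbitrarily small positive order restores that theorem in every rank, with an optimal decay condition.

## 1. Known results and new results

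### 1.1. Levin's problem

Let $\Pi=\{\lambda\in\mathbb C:\Re\lambda\ge0\}$. For $f\in L^1(\mathbb R^d_+)$ and $\lambda\in\Pi^d$, put $\hat f(\lambda)=\int f(x)e^{-\lambda\cdot x}dx$. The function $f$ is *cyclic* if its translates by vectors of $\mathbb R_+^d$ span a dense subspace, or equivalently if $f*L^1(\mathbb R^d_+)$ is dense.

For $d=1$, Nyman [Ny] proved that $f$ is cyclic if and only if $\hat f$ has no zero in $\Pi$ and $0\in\operatorname{supp}f$. The second condition says that $\hat f(x)$ does not decay exponentially as $x\to+\infty$.

In the late 1950s Levin asked for the corresponding description for $d=2$; see [Le] and [H2]. The main partial results are due to Hedenmalm [H2], who also characterized, in terms of outer functions, the generators of certain closed ideals in the uniform algebra of the bidisc [H1]. Our first theorem shows that no description like Nyman's exists.

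**Theorem 1.** *Let $d\ge2$, $f_0\in L^1(\mathbb R_+^d)$ and $0<\varepsilon<1$. There is a non-cyclic $f\in L^1(\mathbb R^d_+)$ such that*
$$\|f-f_0\|_1<\varepsilon,\qquad |\hat f-\hat f_0|\le\varepsilon|\hat f_0|\ \text{ on }\Pi^d,\qquad f=f_0\ \text{ on }\{x_2<1/\varepsilon\}.$$

For example, some non-cyclic $f$ satisfies $|\hat f(\lambda)|\asymp\prod_j|1+\lambda_j|^{-1}$ on all of $\Pi^d$. More generally, a condition that depends only on $|\hat f|$ up to bounded factors is never sufficient for cyclicity, unless no function satisfies it. Moreover, $\hat f$ and $\hat f_0$ generate the same ideal in the uniform algebra of functions in $C_0(\Pi^d)$ that are holomorphic in the interior. So cyclicity in that algebra does not imply cyclicity in $L^1$.

This answers Levin's problem negatively, in the same sense in which Lev and Olevskii [LO] answered Wiener's problem on translates in $L^p$. We do not claim a description of the cyclic vectors in other terms.

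### 1.2. Semisimple groups

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite centre. Let $\ell=\dim\mathfrak a$ be its real rank, $W$ its Weyl group, and $\rho$ the half-sum of the positive roots with multiplicities. Put $\varrho=|\rho|$, and let $|x|$ be the distance from $xK$ to $eK$. With $H$ the Iwasawa projection, set
$$\varphi_\lambda(x)=\int_Ke^{(i\lambda-\rho)(H(xk))}dk,\qquad \hat f(\lambda)=\int_Gf(x)\varphi_\lambda(x)\,dx .$$
For $f$ in the algebra $L^1(G/\!/K)$ of integrable $K$-biinvariant functions, $\hat f$ is defined on the closed tube
$$T=\mathfrak a^*+i\operatorname{conv}(W\rho).$$
Write $\lambda^2=\langle\lambda,\lambda\rangle$, using the complex bilinear form, and $P(\lambda)=\lambda^2+\varrho^2+1$. On $T$ we have $\Re P\ge1+|\Re\lambda|^2$.

Ehrenpreis and Mautner [EM] showed that nonvanishing of $\hat f$ must be supplemented by a condition at infinity. A Tauberian theorem is called *genuine* if it assumes nothing further, such as extra smoothness of $\hat f$ or an extension to a larger tube.

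Ben Natan, Benyamini, Hedenmalm and Weit [BBHW] proved such a theorem for $\mathrm{SL}(2,\mathbb R)$, and Pusti and Samanta [PS] proved it for all groups of rank one. For a single function it says that $f$ generates a dense ideal if $\hat f$ has no zero in $T$ and
$$\limsup_{t\to\infty}e^{-\pi t/(2\varrho)}\log|\hat f(t)|=0 .$$
Rana [R1, R2] obtained further results in rank one.

In higher rank, the known theorems are those of Sitaram [Si], Narayanan [Na], and Narayanan and Sitaram [NS]. They require more regularity of the transforms than integrability provides; see the account in [PS, §1]. We show that some extra hypothesis is unavoidable.

**Theorem 2.** *Suppose $\ell\ge2$. For every sufficiently large integer $m$ and every $\varepsilon>0$, there is $f\in L^1(G/\!/K)$ such that*
$$|\hat f-P^{-m}|\le\varepsilon|P|^{-m-1}\quad\text{on }T,$$
*but the ideal generated by $f$ is not dense.*

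Together with [PS], this shows that the statement "if $\hat f$ is zero-free and $1/\hat f$ has polynomial growth on $T$, then $f$ generates a dense ideal" holds **if and only if $G$ has real rank one**.

A small extra hypothesis is enough to restore the theorem.

**Theorem 3.** *Let $\ell$ be arbitrary. Suppose $f_1,\dots,f_r\in L^1(G/\!/K)$ satisfy $\int_G|f_j(x)|(1+|x|)^\varepsilon dx<\infty$ for some $\varepsilon>0$, and that their transforms have no common zero in $T$. Put*
$$\mu(R)=\min_{\lambda\in T,\ |\Re\lambda|\le R}\ \max_j|\hat f_j(\lambda)| .$$
*If*
$$\liminf_{R\to\infty}e^{-\pi R/(2\varrho)}\log\frac1{\mu(R)}=0,\tag{1}$$
*then $f_1,\dots,f_r$ generate a dense ideal. For every $G$ and every $\gamma>0$, the statement becomes false if "$=0$" in (1) is replaced by "$\le\gamma$".*

Theorem 3 needs no larger tube and no bounds on derivatives. As in [Si, Na], the lower bound concerns the whole tube. In [NS] it is needed only on $\mathfrak a^*$, but there the transforms must be functions of $\lambda^2$ and extend to a larger tube.

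### 1.3. Method

The key idea of [PS], following Carleman and [BBHW], is the resolvent transform. If a functional annihilates an ideal without common zeros, then its resolvent transform is entire. Division by the number $\hat f(z)$ bounds this entire function, and a Phragmén–Lindelöf argument forces it to vanish. We prove Theorem 3 this way, with Skoda's theorem supplying the division.

For Theorems 1 and 2 we run the argument backwards. With a second variable, the divisor $\hat f(z,\cdot)$ lies in a Wiener algebra, where a pointwise lower bound does not control the norm of the inverse. This is the Wiener–Pitt phenomenon, or "invisible spectrum" [Ni]. We use it to move the poles of the resolvent transform of a functional to infinity along a strip, while the functional stays bounded and stays away from zero. The construction is in the spirit of Malliavin's counterexample to spectral synthesis [Ma].

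## 2. An invisible eigenvalue

For a polynomial $a(w)=\sum a_lw^l$, put $\|a\|_1=\sum|a_l|$ and $\|a\|_\infty=\max_{|w|\le1}|a(w)|$. Let $Uv(y)=v(y+1)$ be the shift of functions on $\mathbb R$.

**Lemma 4.** *For $0<\eta<1$ there are a polynomial $a$ with $a(0)=0$ and a finite sum $v(y)=\sum_kd_ke^{i\theta_ky}$, with $\theta_k\in\mathbb R$, such that*
$$\|a\|_1\le1,\qquad\|a\|_\infty\le\eta,\qquad v(0)=1,\qquad \sup_{\mathbb R}|v|\le1+\eta,$$
$$\sup_{\mathbb R}|a(U)^mv-v|\le m\eta\qquad(m\ge0).$$

*Proof.* Put $\kappa=\eta/2$ and choose $r\ge1$ with $(2/\kappa)(1-\kappa/2)^{r+1}<1$. Let $p(w)=(1+w-w^{r+1})/3$. The numbers $1$, $w$, $-w^{r+1}$ are never all equal, so $\|p\|_\infty<1$. The exponents $j+(r+1)k$ with $j,k\ge0$ and $j+k\le r$ are distinct, so $\|p^r\|_1=1$.

Put $Q=(r+1)^2>\deg p^r$ and
$$a(w)=w\prod_{j=0}^{M-1}p(w^{Q^j}).$$
Then $\|a\|_1\le1$, and $\|a^r\|_1=1$ by uniqueness of expansions in base $Q$. For large $M$ we also have $\|a\|_\infty\le\eta$.

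Let $S=a(U)$ act on the uniform closure of the trigonometric sums. Finitely many unimodular values at integers can be interpolated by a continuous periodic function bounded by 1. Hence $\|S^r\|=\|a^r\|_1=1$. By the spectral mapping theorem, the spectrum of $S$ lies in $\{|\zeta|\le\eta\}$.

Suppose that $\|(\zeta-S)^{-1}\|\le1/\kappa$ for all $|\zeta|=1$. By the Neumann series, the resolvent then exists and has norm at most $2/\kappa$ for $1-\kappa/2\le|\zeta|\le1$. Cauchy's formula gives $\|S^r\|\le(2/\kappa)(1-\kappa/2)^{r+1}<1$, a contradiction.

So there are $|\zeta|=1$ and a trigonometric sum $v$ with $\|(\zeta-S)v\|<\kappa\|v\|$. Translate and rescale $v$ so that $v(0)=1$ and $\|v\|\le1+\eta$, and replace $a$ by $\bar\zeta a$. Then $\|a(U)v-v\|\le\eta$. The estimate for general $m$ follows by telescoping, since $\|a(U)\|\le1$. ∎

## 3. Moving the poles to infinity

Let $\mathcal A$ be a commutative Banach algebra. Put $J=[-1,1]$ and $\Omega=\{\Re z>x_*,\ |\Im z|<1\}$. Call a function on $\Omega\times J$ *admissible* if it is continuous, and holomorphic in $z$. Suppose the following data are given.

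* Bounded homomorphisms $\Theta_z$ from $\mathcal A$ to the measure algebra $M(\mathbb R)$, holomorphic in $z\in\Omega$ in operator norm. We put $\tilde f(z,\xi)=\int e^{i\xi y}\,d(\Theta_zf)(y)$.
* A zero-free admissible function $c$. We put $f^\flat=\tilde f/c$.
* A lower semicontinuous seminorm $|\cdot|_*:\mathcal A\to[0,\infty]$.
* A holomorphic function $\phi$ on $\Omega$, real on the real axis, with $\phi'(x)<0$. As $x\to+\infty$, we require $\phi(x)\to0$ and $\phi'(x+w)/\phi'(x)\to1$ uniformly for $|w|\le1/2$.

**Proposition 5.** *Let $f_0\in\mathcal A$, and assume the following, for some constants $C$ and $B$.*

**(H1)** *$|f_0^\flat(z,\xi)-\phi(z)|\le10^{-3}|\phi'(z)|$ on $\Omega\times J$.*

**(H2)** *$|f^\flat(z,\xi)|\le C|f|_*|\phi'(z)|$ on $\Omega\times J$, for all $f\in\mathcal A$.*

**(H3)** *For every compact $E\subset\Omega$ and every $\delta>0$, there are a constant $M$ and an admissible $u$, with $|u-1|\le\delta$ on $E\times J$, having the following property. For each polynomial $a$ with $a(0)=0$ and $\|a\|_1\le1$, there is a sequence $q_\nu\in\mathcal A$ such that*
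$$\|q_\nu\|\le B,\qquad\limsup_{\nu\to\infty}|q_\nu|_*\le M\|a\|_\infty,$$
$$q_\nu^\flat(z,\xi)-u(z,\xi)\,a(e^{i\nu\xi})\to0\quad\text{uniformly on }E\times J.$$

*Then for every $\varepsilon>0$ there is $f\in\mathcal A$ with*
$$\|f-f_0\|<\varepsilon,\qquad|f-f_0|_*\le\varepsilon,\qquad f_0\notin\overline{f\mathcal A}.$$
*Moreover, $f-f_0$ is a norm convergent sum of multiples of elements $q_\nu$ from (H3), all with $\nu\ge1/\varepsilon$.*

*Proof.* We may assume $C\varepsilon\le10^{-3}$.

**Step 1: a chain of discs.** Put
$$x_n=x_0+\tfrac n{20},\qquad D_n=\{|z-x_n|<\tfrac12\},$$
$$t_n=\phi(x_n),\qquad \varepsilon_n=t_n-t_{n+1},\qquad\gamma_n=|\phi'(x_n)|.$$
Choose $x_0>x_*+1$ so large that $Bt_0<\varepsilon$ and $|\phi'(z)/\phi'(x_n)-1|\le10^{-2}$ on $\overline D_n$ for all $n$. Then $0<5\varepsilon_n\le0.26\gamma_n$. If $|f-f_0|_*\le\varepsilon$, then (H1) and (H2) give
$$|f^\flat(z,\xi)-t_n+\gamma_n(z-x_n)|\le0.01\gamma_n\quad\text{on }\overline D_n\times J.$$
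Rouché's theorem therefore gives the following fact.

**(R)** Suppose that $|f-f_0|_*\le\varepsilon$, that $\xi\in J$, and that $\beta$ is holomorphic near $\overline D_n$ with $|\beta|\le5\varepsilon_n$ on $\overline D_n$. Then the equation $f^\flat(z,\xi)=t_n+\beta(z)$ has exactly one solution in $D_n$. This solution is simple and satisfies $|z-x_n|\le0.27$. In particular it lies in $D_{n+1}$.

**Step 2: the inductive statement.** Let $E_\xi$ denote multiplication of measures by $e^{i\xi y}$. At stage $n$ we shall have an element $f_n\in\mathcal A$ and finitely many triples $(c_j,z_j,\xi_j)\in\mathbb C\times D_n\times(-1,1)$. The triples define an operator and a functional,
$$\Lambda_n=\sum_jc_jE_{\xi_j}\Theta_{z_j},\qquad g_n(h)=(\Lambda_nh)(\mathbb R)=\sum_jc_j\tilde h(z_j,\xi_j).$$
We require
$$f_n^\flat(z_j,\xi_j)=t_n\quad\text{for all }j,\tag{2}$$
$$|f_n-f_0|_*<\varepsilon,\qquad\|\Lambda_n\|<C_0,\qquad|g_n(f_0)|>\kappa_0.\tag{3}$$

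For $n=0$, take the single triple $(1,z,0)$, where $z\in D_0$ solves $f_0^\flat(z,0)=t_0$. Then $g_0(f_0)=t_0c(z,0)\ne0$. Set $C_0=\|\Lambda_0\|+1$ and $\kappa_0=|g_0(f_0)|/2$.

**Step 3: the inductive step.** We choose $\delta$, then $\eta$, then $\nu$.

*Choice of $\delta$.* Take $u$ and $M$ from (H3), with $E=\overline D_n$ and $\delta\le1/2$. For complex $s$ with $|s|<2$, let $Z_j(s)\in D_n$ be the solution of
$$f_n^\flat(z,\xi_j)=t_{n+1}+\varepsilon_ns\,u(z,\xi_j).\tag{4}$$
It exists by (R) with $\beta=\varepsilon_n(su-1)$. It is holomorphic in $s$ because it is unique and simple. Hence
$$\Lambda(s)=\sum_jc_jE_{\xi_j}\Theta_{Z_j(s)}=\sum_{m\ge0}L_ms^m$$
is holomorphic for $|s|<2$, and $\Sigma:=\sum_m m\|L_m\|$ is finite.

By (2) and Hurwitz's theorem, $Z_j(1)\to z_j$ as $\delta\to0$, so $\Lambda(1)\to\Lambda_n$ in norm. Fix $\delta$ so small that
$$\|\Lambda(1)\|<C_0,\qquad|(\Lambda(1)f_0)(\mathbb R)|>\kappa_0 .$$
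This fixes $u$, $M$ and $\Sigma$.

*Choice of $\eta$.* Choose $\eta\in(0,1)$ so small that
$$\begin{gathered}
|f_n-f_0|_*+\varepsilon_nM\eta<\varepsilon,\qquad(1+\eta)\|\Lambda(1)\|+\eta\Sigma<C_0,\\
|(\Lambda(1)f_0)(\mathbb R)|-\eta\Sigma\|f_0\|>\kappa_0 .
\end{gathered}\tag{5}$$
Take $a$ and $v=\sum_k d_ke^{i\theta_ky}$ from Lemma 4, and then $q_\nu$ from (H3). Put $s_k=a(e^{i\theta_k})$, so that $|s_k|\le\eta$.

*Choice of $\nu$.* By Dirichlet's approximation theorem, we may let $\nu\to\infty$ along a sequence of integers on which $e^{i\nu\xi_j}\to1$ for all $j$. Put
$$f_{n+1}=f_n-\varepsilon_nq_\nu,\qquad\xi_{jk}=\xi_j+\theta_k/\nu .$$
For large $\nu$ we have $\xi_{jk}\in(-1,1)$. By (H3), $q_\nu^\flat(z,\xi_{jk})\to s_ku(z,\xi_j)$ uniformly on $\overline D_n$. So for large $\nu$, (R) gives a solution $z_{jk}\in D_n\cap D_{n+1}$ of
$$f_n^\flat(z,\xi_{jk})=t_{n+1}+\varepsilon_nq^\flat_\nu(z,\xi_{jk}).$$
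By (4) and Hurwitz's theorem, $z_{jk}\to Z_j(s_k)$. We take $(c_jd_k,z_{jk},\xi_{jk})$ as the new triples. They satisfy (2) at stage $n+1$.

It remains to check (3). The operators $E_\xi$ are isometries, and $\sum_kd_ks_k^me^{i\theta_ky}=(a(U)^mv)(y)$. Therefore, in operator norm,
$$\Lambda_{n+1}=\sum_kd_kE_{\theta_k/\nu}\Lambda(s_k)+o(1)=\sum_{m\ge0}(a(U)^mv)(\cdot/\nu)\,L_m+o(1),$$
where functions act on measures by multiplication. Lemma 4 now gives
$$\|\Lambda_{n+1}-v(\cdot/\nu)\Lambda(1)\|\le\eta\Sigma+o(1).$$
We have $\|v(\cdot/\nu)\Lambda(1)\|\le(1+\eta)\|\Lambda(1)\|$. Since $v(0)=1$, dominated convergence shows that the integral of $v(\cdot/\nu)$ against $\Lambda(1)f_0$ tends to $(\Lambda(1)f_0)(\mathbb R)$. Finally, $\limsup|q_\nu|_*\le M\eta$. By (5), all three inequalities in (3) hold at stage $n+1$ once $\nu$ is large. Fix such a $\nu\ge1/\varepsilon$.

**Step 4: the limit.** Since $\sum\|f_{n+1}-f_n\|\le Bt_0<\varepsilon$, the sequence $f_n$ converges to some $f$ with $\|f-f_0\|<\varepsilon$. Lower semicontinuity gives $|f-f_0|_*\le\varepsilon$.

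For $h\in\mathcal A$, (2) gives
$$g_n(f_nh)=t_n\sum_jc_j\,c(z_j,\xi_j)\,\tilde h(z_j,\xi_j).$$
To bound the sum, fix $n$ and apply (H3) with $E=\overline D_n$ and $a(w)=w$. Let $\nu\to\infty$ with $e^{i\nu\xi_j}\to1$, and then let $\delta\to0$. This exhibits the sum as a limit of numbers $g_n(q_\nu h)$, so its modulus is at most $C_0B\|h\|$. Consequently
$$|g_n(fh)|\le C_0\big(\|f-f_n\|+Bt_n\big)\|h\|\longrightarrow0 .$$
Any weak-* cluster point $g$ of the bounded sequence $(g_n)$ therefore annihilates $f\mathcal A$. It also satisfies $|g(f_0)|\ge\kappa_0>0$. ∎

## 4. Proof of Theorem 1

If $\hat f_0$ has a zero in $\Pi^d$, take $f=f_0$. Assume that it has none.

We begin with an explicit factorization of Cohen type. Let $e_r$ be the probability measure $re^{-rx_1}dx_1$ on the first coordinate half-axis. Its transform is $r/(r+\lambda_1)$. Choose $r_k\ge2^k$ with $\|f_0-e_{r_k}*f_0\|_1\le2^{-k}$, and put
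$$F=f_0+\sum_{k\ge1}(f_0-e_{r_k}*f_0),\qquad\psi(z)=1+\sum_{k\ge1}\frac z{z+r_k}.$$
Then $F\in L^1(\mathbb R_+^d)$ and $\hat F(\lambda)=\psi(\lambda_1)\hat f_0(\lambda)$. On $\Pi$ we have $\Re\psi\ge1$ and $|\psi(z)|\le1+|z|$. On the positive axis, $\psi(x)\to\infty$ and $\psi'(x)=\sum r_k(x+r_k)^{-2}>0$.

Termwise comparison shows that $\psi(x+w)/\psi(x)$ and $\psi'(x+w)/\psi'(x)$ are both $1+O(1/x)$, uniformly for $|w|\le1$. So $\phi=1/\psi$ has the properties required in §3. Since $\psi'(x)/\psi(x)\ge r_1(x+r_1)^{-2}(1+x)^{-1}$, for large $x_*$ we also have
$$|\phi(z)|\le C|z|^3|\phi'(z)|\qquad(z\in\Omega).\tag{6}$$

Let $\Theta_zf$ be the image of the measure $e^{-zx_1}f(x)dx$ under the map $x\mapsto x_2$. This is a holomorphic family of contractive homomorphisms, and $\tilde f(z,\xi)=\hat f(z,-i\xi,0,\dots,0)$. Put
$$c=\tilde F,\qquad|f|_*=\sup_{\Pi^d}|1+\lambda_1|^3\,|\hat f/\hat f_0| .$$
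Then $f_0^\flat=\phi$, which gives (H1). Since $f^\flat=\phi\,\tilde f/\tilde f_0$, (6) gives (H2).

For (H3), take $u(z,\xi)=(r/(r+z))^4$ with $r$ large, and define $q_\nu$ by
$$\hat q_\nu(\lambda)=\hat F(\lambda)\Big(\frac r{r+\lambda_1}\Big)^4a(e^{-\nu\lambda_2}).$$
Thus $q_\nu$ is a linear combination of translates of $F*e_r^{*4}$. It vanishes on $\{x_2<\nu\}$, and $\|q_\nu\|_1\le B:=\|F\|_1$. We have $q_\nu^\flat=u\cdot a(e^{i\nu\xi})$ exactly. Also $|q_\nu|_*\le M\|a\|_\infty$, where
$$M=\sup_{z\in\Pi}|1+z|^3\,|\psi(z)|\,|r/(r+z)|^4<\infty .$$
Proposition 5 now gives all the assertions. ∎

## 5. Proof of Theorem 2

From now on $\mathcal A=L^1(G/\!/K)$. We use the following standard facts; for spherical functions see [He, Ch. IV].

* The spherical transform is injective, and transforms are $W$-invariant.
* The characters of $\mathcal A$ are the evaluations at points of $T$, and $|\varphi_\lambda|\le1$ for $\lambda\in T$.
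* We have $-\rho\in W\rho$ and $|H(x)|\le|x|$.
* The heat kernels $h_s$, $s>0$, are probability densities with $\hat h_s=e^{-s(\lambda^2+\varrho^2)}$. They form an approximate identity as $s\to0$.

In particular, $b=\int_0^\infty e^{-s}h_s\,ds$ belongs to $\mathcal A$, and $\hat b=1/P$.

### 5.1. An edge of the tube

Fix a simple root $\alpha$, with reflection $s_\alpha$. Put
$$\rho_1=\tfrac12(\rho-s_\alpha\rho),\qquad\rho_2=\tfrac12(\rho+s_\alpha\rho),\qquad\lambda(z,\xi)=z\rho_1+(\xi-i)\rho_2 .$$
Then $\rho_1$ is a nonzero multiple of $\alpha$, and $\rho_2\perp\alpha$.

Let $\Delta$ be the set of indivisible positive roots other than $\alpha$. It is nonempty because $\ell\ge2$. Since $s_\alpha$ permutes $\Delta$, both $\rho$ and $s_\alpha\rho$ have positive inner product with every $\beta\in\Delta$. In particular $\rho_2\neq0$. Let $H_0\in\mathfrak a$ correspond to $\rho_2/|\rho_2|^2$. Then
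$$\alpha(H_0)=0,\qquad\rho_2(H_0)=1,\qquad\beta(H_0)>0\quad(\beta\in\Delta).$$

For $|\Im z|\le1$ and real $\xi$, the point $-\Im\lambda(z,\xi)$ lies on the segment from $\rho$ to $s_\alpha\rho$. Hence $\lambda(z,\xi)\in T$.

Let $\Theta_zf$ be the image of the measure $f(x)e^{(iz-1)\rho_1(H(x))}dx$ under the map $x\mapsto\rho_2(H(x))$. Right $K$-invariance of $f$ gives
$$\|\Theta_zf\|\le\int_G|f|\,\varphi_{\lambda(i\Im z,0)}\,dx\le\|f\|_1,\qquad\tilde f(z,\xi)=\hat f(\lambda(z,\xi)).$$
So each $\Theta_z$ is a contractive homomorphism. The family is strongly holomorphic for $|\Im z|<1$ by dominated convergence, and hence holomorphic in norm.

Put $a_\tau=\exp(\tau H_0)$ and $\Psi_\tau(\lambda)=e^{-\tau(i\lambda-\rho)(H_0)}\varphi_\lambda(a_\tau)$.

**Lemma 6.** *On each of the sets $\mathfrak a^*-i\rho$ and $\{\lambda(z,\xi):|\Im z|\le1,\ \xi\in J\}$, we have $|\Psi_\tau|\le1$ for all real $\tau$, and $\Psi_\tau$ converges locally uniformly, as $\tau\to+\infty$, to a zero-free function $\Psi$. There are $\kappa\ge0$ and a smooth zero-free function $\chi$ on $\mathbb R$ such that*
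$$\Psi(\lambda(z,\xi))=\chi(\xi)\,z^{-\kappa}\big(1+O(1/|z|)\big)\qquad(\Re z\to+\infty),\tag{7}$$
*uniformly for $|\Im z|\le1$ and $\xi\in J$.*

*Proof.* On both sets $(i\lambda-\rho)(H_0)$ is purely imaginary, so $|\Psi_\tau|\le1$. Transferring the integral over $K$ to $\bar N$ [He, Ch. IV, §6] gives
$$\Psi_\tau(\lambda)=\int_{\bar N}e^{(i\lambda-\rho)(H(a_\tau\bar na_\tau^{-1}))}\,e^{-(i\lambda+\rho)(H(\bar n))}\,d\bar n .$$
For $\lambda\in\mathfrak a^*-i\rho$, the modulus of the integrand is the integrable function $e^{-2\rho(H(\bar n))}$.

Write $\bar N=\bar N_1\bar N_2$, where $\bar N_1$ corresponds to the negative multiples of $\alpha$, and $\bar N_2$ to the other negative roots. Then $a_\tau\bar n_1\bar n_2a_\tau^{-1}\to\bar n_1$. By dominated convergence, $\Psi_\tau$ converges locally uniformly on $\mathfrak a^*-i\rho$.

To compute the limit, write $\bar n_1=kp$ with $k\in K$ and $p\in AN$, inside the rank one semisimple subgroup attached to $\alpha$. This subgroup normalizes $\bar N_2$ and, being connected and semisimple, preserves its Haar measure. Moreover
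$$H(\bar n_1\bar n_2)=H(p\bar n_2p^{-1})+H(\bar n_1).$$
So the limit equals
$$\int_{\bar N_1}e^{-2\rho(H(\bar n_1))}d\bar n_1\int_{\bar N_2}e^{-(i\lambda+\rho)(H(\bar n_2))}d\bar n_2 .$$
By the Gindikin–Karpelevich formula [He, Ch. IV, §6] and the duplication formula, this is
$$\Psi(\lambda)=C\prod_{\beta\in\Delta}\frac{\Gamma(w_\beta)\,\Gamma(w_\beta+\frac12)}{\Gamma(w_\beta+\frac{m_\beta}4+\frac12)\,\Gamma(w_\beta+\frac{m_\beta}4+\frac{m_{2\beta}}2)},\qquad w_\beta=\frac{\langle i\lambda,\beta\rangle}{2\langle\beta,\beta\rangle}.\tag{8}$$
Here $C>0$, and $m_\beta,m_{2\beta}$ are root multiplicities. On both sets in the lemma $\Re w_\beta>0$, so (8) is holomorphic and zero-free near them.

The function $\Psi_\tau(\lambda(z,\xi))$ is even in $z$, by invariance under $s_\alpha$. For $\Im z=-1$ we have $\lambda(z,\xi)\in\mathfrak a^*-i\rho$. So the convergence holds on both boundary lines of the strip $|\Im z|\le1$. The maximum principle, applied to $e^{-z^2}(\Psi_\tau-\Psi_{\tau'})$, gives locally uniform convergence on the closed strip, uniformly in $\xi\in J$. The limit agrees with (8) on a boundary line, hence everywhere.

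If $\beta\perp\alpha$, the corresponding factor in (8) is a smooth zero-free function of $\xi$ alone. Otherwise $w_\beta=ib_\beta z+O(1)$ with $b_\beta$ real and nonzero. By Stirling's formula, the factor is then a nonzero constant times $z^{-(m_\beta+m_{2\beta})/2}(1+O(1/|z|))$. This proves (7). ∎

### 5.2. Verification of the hypotheses

Take
$$f_0=b^{*m},\qquad p=2m-\kappa,\qquad\phi(z)=z^{-p},\qquad|f|_*=\sup_T|P^{m+1}\hat f| .$$
Choose a Schwartz function $k$ on $\mathbb R$ such that $\check k(\xi):=\int k(\tau)e^{i\tau\xi}d\tau$ equals $|\rho_1|^{-2m}/\chi(\xi)$ on $J$. Put
$$c(z,\xi)=\check k(\xi)\,\Psi(\lambda(z,\xi)).$$

Since $P(\lambda(z,\xi))=|\rho_1|^2z^2+O(1)$, (7) gives
$$|z^pf_0^\flat(z,\xi)-1|\le C_1|z|^{-1}+O_m(|z|^{-2}),$$
with $C_1>0$ independent of $m$. We have $|\phi'(z)|=p|z|^{-p-1}$. So (H1) holds if $m$ is so large that $p>2000C_1$, and $x_*$ is then taken large. Likewise $|f^\flat|\le C|f|_*|z|^{-p-2}$, which gives (H2).

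For (H3), take $u=\tilde h_s$, with $s$ so small that $|u-1|\le\delta$ on $E\times J$. Let $\sigma_\tau$ be the biinvariant probability measure on $Ka_\tau K$. For $a(w)=\sum_{l\ge1}\alpha_lw^l$, put
$$q_\nu=\sum_l\alpha_l\int_{\mathbb R}k(\tau)\,h_s*\sigma_{l\nu+\tau}\,d\tau .$$
Then $\|q_\nu\|_1\le B:=\|k\|_1$. On either set in Lemma 6, write $\xi=\Re\lambda(H_0)$. Then
$$\hat q_\nu(\lambda)=\hat h_s(\lambda)\sum_l\alpha_le^{il\nu\xi}\int k(\tau)e^{i\tau\xi}\Psi_{l\nu+\tau}(\lambda)\,d\tau .$$
By Lemma 6,
$$\hat q_\nu(\lambda)=\hat h_s(\lambda)\big(a(e^{i\nu\xi})\,\check k(\xi)\Psi(\lambda)+o(1)\big),\tag{9}$$
where the error term is uniformly bounded and tends to zero locally uniformly. This gives the required limit for $q_\nu^\flat$.

By the three lines theorem and $W$-invariance, the supremum of $|P^{m+1}\hat q_\nu|$ over $T$ equals its supremum over $\mathfrak a^*-i\rho$. Since $P^{m+1}\hat h_s$ vanishes at infinity there, (9) gives
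$$\limsup_{\nu\to\infty}|q_\nu|_*\le\|k\|_1\,|h_s|_*\,\|a\|_\infty .$$
So (H3) holds with $M=\|k\|_1|h_s|_*$, and Proposition 5 proves Theorem 2. ∎

## 6. Proof of Theorem 3

For $0<\eta\le1$, let $T_\eta$ be the open $\eta$-neighbourhood of $T$. It is convex and $W$-invariant. We use two published results.

**Schwartz isomorphism** ([TV], [An]). Let $F$ be $W$-invariant and holomorphic in the interior of $T$. Suppose that all its derivatives extend continuously to $T$ and decrease rapidly. Then $F=\hat k$ for some $k$ in the $L^1$-Schwartz space, and the map $F\mapsto k$ is continuous. In particular $k$ has moments of all orders.

By Cauchy's estimates, there are therefore constants $C$ and $L$, depending only on $G$, such that
$$\|k\|_1\le C\eta^{-L}\sup_{T_\eta}(1+|\lambda|)^L|F(\lambda)|\tag{10}$$
whenever $F$ is $W$-invariant, holomorphic and rapidly decreasing on $T_\eta$.

**Skoda's division theorem** ([Sk, Théorème 1], with parameter 2 and no weight). Let $F=(F_0,\dots,F_r)$ and $\Phi$ be holomorphic on a pseudoconvex domain in $\mathbb C^\ell$, and put $q=\min(\ell,r)$. If the right side below is finite, there is a holomorphic $V=(V_0,\dots,V_r)$ with
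$$\sum_jF_jV_j=\Phi,\qquad\int|V|^2|F|^{-4q}\le2\int|\Phi|^2|F|^{-4q-2}.$$

We also use an elementary inequality. If $w^2=\lambda^2$, then $|w|\le|\lambda|$ and $\Re (w^2)=|\Re\lambda|^2-|\Im\lambda|^2$. Hence
$$|\Re w|\le|\Re\lambda|,\qquad|\Im w|\le|\Im\lambda|.\tag{11}$$

Rescale the $f_j$ by a common factor so that $\int|f_j|(1+|x|)^\varepsilon dx\le1$. Let $I$ be the closed ideal they generate.

**Step 1: the resolvent transform.** Adjoin a unit to $\mathcal A$, and write $[k]$ for the class of $k$ modulo $I$. Since the $\hat f_j$ have no common zero, the only character of the quotient is the one that vanishes on $\mathcal A/I$. So the element
$$u_z=1-(z^2+\varrho^2+1)b,\qquad\text{with}\quad\hat u_z=(\lambda^2-z^2)/P,$$
is invertible modulo $I$ for every $z\in\mathbb C$. As in [PS], the function
$$B_z=[u_z]^{-1}[b]$$
is even and entire. For $k,e\in\mathcal A$,
$$(\lambda^2-z^2)\hat k+\hat e=1\ \text{ on }T\quad\Longrightarrow\quad B_z=[k]+B_z[e].\tag{12}$$
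Indeed, dividing the hypothesis by $P$ gives $u_z*k+b*e=b$.

Put $l_z=\int_0^2e^{s(z^2+\varrho^2)}h_s\,ds$. Then
$$(\lambda^2-z^2)\hat l_z=1-e^{2z^2-2\lambda^2},\qquad\|l_z\|_1\le Ce^{2(\Re z)^2}.\tag{13}$$

**Step 2: outside the strip.** Let $\varrho<|\Im z|\le\varrho+1$ and $\eta=(|\Im z|-\varrho)/2$. By (11), $|\lambda^2-z^2|\ge\eta^2$ on $T_\eta$. Apply (10) to $e^{2z^2-2\lambda^2}/(\lambda^2-z^2)$ and add $l_z$. This gives $b_z\in\mathcal A$, continuous in $z$, with
$$\hat b_z=\frac1{\lambda^2-z^2},\qquad\|b_z\|_1\le Ce^{2(\Re z)^2}(|\Im z|-\varrho)^{-L-2}.\tag{14}$$
By (12), $B_z=[b_z]$.

**Step 3: across the strip.** We claim that for large $R$,
$$\log\|B_z\|\le C\Big(R^2+\log\frac1{\mu(R+\varrho+2)}\Big)\qquad(|\Re z|\le R,\ |\Im z|\le\varrho+1).\tag{15}$$

Put $L'=L+\ell$ and fix an integer $n$ with $\varepsilon n\ge L'+1$. Put $A_1=L'+(2\ell+1)n+3$ and $A_2=\max(A_1+1,2/\varepsilon)$. These numbers do not depend on $R$. Now set
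$$\delta=\min\big(\mu(R+\varrho+2),e^{-R^2}\big),\qquad X=\delta^{-A_2},\qquad\eta=\delta/(8X).$$
Let $g_j=f_j\mathbf 1_{\{|x|\le X\}}$. Its transform is entire, and
$$\|[g_j]\|\le\|f_j-g_j\|_1\le X^{-\varepsilon}\le\delta^2.$$

Each $\lambda\in T_\eta$ is within distance $\eta$ of some $\lambda_0\in T$ with the same real part. For $|x|\le X$, the integral formula for $\varphi_\lambda$ gives
$$|\varphi_\lambda(x)-\varphi_{\lambda_0}(x)|\le(e^{\eta X}-1)\,\varphi_{i\Im\lambda_0}(x)\le\delta/4 .$$
Hence $|\hat g_j(\lambda)-\hat f_j(\lambda_0)|\le\delta/2$ when $R$ is large.

Put $F_0=\lambda^2-z^2$ and $F_j=(\hat g_j)^n$ for $1\le j\le r$. If $|\Re\lambda|\le R+\varrho+2$, then $\max_j|\hat g_j(\lambda)|\ge\delta/2$. Otherwise
$$\Re F_0\ge(R+\varrho+2)^2-(\varrho+1)^2-R^2\ge1.$$
Thus
$$(\delta/2)^n\le|F|\le CR^2(1+|\lambda|)^2\quad\text{on }T_\eta .$$

Apply Skoda's theorem on $T_\eta$ with $\Phi=e^{-\lambda^2}$. The mean value inequality on balls of radius $\eta/2$ gives
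$$|V(\lambda)|\le C\eta^{-\ell}R^{4\ell}(1+|\lambda|)^{4\ell}\,\delta^{-(2\ell+1)n}\quad\text{on }T_{\eta/2}.$$
After averaging over $W$, we may assume that $V$ is $W$-invariant. By (10), there are $k_j\in\mathcal A$ with $\hat k_j=e^{2z^2-\lambda^2}V_j$. For large $R$ they satisfy
$$\|k_j\|_1\le C\eta^{-L'}R^{4\ell}e^{2R^2}\delta^{-(2\ell+1)n}\le X^{L'}\delta^{-A_1}.$$

By (13), the hypothesis of (12) holds with $k=l_z+k_0$ and $e=\sum_{j\ge1}g_j^{*n}*k_j$. Moreover
$$\|[e]\|\le rX^{-\varepsilon n}X^{L'}\delta^{-A_1}\le r\delta\le\tfrac12 .$$
Therefore $\|B_z\|\le2\|l_z+k_0\|_1\le\delta^{-C}$, which proves (15).

**Step 4: Phragmén–Lindelöf.** On the strip $|\Im\zeta|\le\varrho$, consider the odd function
$$\omega(\zeta)=\zeta+\tanh\frac{\pi\zeta}{4\varrho}.$$
On this strip $|\omega(\zeta)-\zeta|\le1$ and $\omega'$ is bounded. On the upper boundary line,
$$\Im\omega(x+i\varrho)=\varrho+\frac1{\cosh(\pi x/(2\varrho))} .$$
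By (14), the function $Y(\zeta)=e^{-3\omega(\zeta)^2}B_{\omega(\zeta)}$ is bounded on both boundary lines.

By (1) and (15), there are $R_k\to\infty$ such that $\log^+\|Y\|=o(e^{\pi R_k/(2\varrho)})$ on the segments $\Re\zeta=\pm R_k$. At a fixed point, the harmonic measure of these two segments in the rectangle they bound is $O(e^{-\pi R_k/(2\varrho)})$. Since $\log\|Y\|$ is subharmonic, $Y$ is bounded on the whole strip.

Let $t>3$. The function $\omega\,\omega'e^{-t\omega^2}B_\omega$ is odd and has Gaussian decay in the strip. Its integral over $\mathbb R+i\varrho$ therefore equals its integral over $\mathbb R$, which is zero. With $\Gamma=\omega(\mathbb R+i\varrho)$, this says that
$$\int_\Gamma ze^{-tz^2}b_z\,dz\in I .$$
The integral converges in $\mathcal A$ by (14). By (11), oddness and the residue theorem, its transform is $\pi i\,e^{-t\lambda^2}$. Hence $h_t\in I$ for all $t>3$.

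By (10), the map $t\mapsto h_t\in\mathcal A$ extends holomorphically to $\Re t>0$. So $h_t\in I$ for every $t>0$. These functions form an approximate identity, and therefore $I=\mathcal A$.

**Step 5: sharpness.** For $\gamma>0$, consider the entire, zero-free, $W$-invariant function
$$F(\lambda)=\exp\Big(-\lambda^2-\gamma\cosh\frac{\pi\sqrt{\lambda^2}}{2\varrho}\Big).$$
By (11), the hyperbolic cosine has nonnegative real part on $T$. Its derivatives grow at most exponentially. So $F=\hat f$ for some $f\in\mathcal A$ with moments of all orders. By (11) again, the lower limit in (1) for this $f$ is at most $\gamma$.

Let $k\in f*\mathcal A$. The function
$$z\mapsto\hat k(z\rho/\varrho)\,e^{\gamma\cosh(\pi z/(2\varrho))}$$
is bounded and continuous on $|\Im z|\le\varrho$, and holomorphic inside. On the boundary its modulus is at most $\|k\|_1$. Hence
$$|\hat k(x\rho/\varrho)|\le\|k\|_1\,e^{-\gamma\cosh(\pi x/(2\varrho))}\qquad(x\in\mathbb R).$$
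This inequality passes to the closure of $f*\mathcal A$, and $h_1$ violates it. So the ideal generated by $f$ is not dense. ∎

## References

[An] J.-Ph. Anker, The spherical Fourier transform of rapidly decreasing functions. A simple proof of a characterization due to Harish-Chandra, Helgason, Trombi, and Varadarajan, *J. Funct. Anal.* 96 (1991).

[BBHW] Y. Ben Natan, Y. Benyamini, H. Hedenmalm, Y. Weit, Wiener's Tauberian theorem for spherical functions on the automorphism group of the unit disk, *Ark. Mat.* 34 (1996).

[EM] L. Ehrenpreis, F. I. Mautner, Some properties of the Fourier transform on semi-simple Lie groups I, *Ann. of Math.* 61 (1955).

[H1] H. Hedenmalm, Outer functions in function algebras on the bidisc, *Trans. Amer. Math. Soc.* 306 (1988).

[H2] H. Hedenmalm, Translates of functions of two variables, *Duke Math. J.* 58 (1989).

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

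[Le] B. Ya. Levin, Shifts of functions of two variables, *Zap. Nauchn. Sem. LOMI* 81 (1978), 162; English transl., *J. Soviet Math.* 26 (1984), 2202.

[LO] N. Lev, A. Olevskii, Wiener's "closure of translates" problem and Piatetski-Shapiro's uniqueness phenomenon, *Ann. of Math.* 174 (2011).

[Ma] P. Malliavin, Impossibilité de la synthèse spectrale sur les groupes abéliens non compacts, *Publ. Math. IHÉS* 2 (1959).

[Na] E. K. Narayanan, Wiener Tauberian theorems for $L^1(K\backslash G/K)$, *Pacific J. Math.* 241 (2009), 117–126.

[NS] E. K. Narayanan, A. Sitaram, Analogues of the Wiener Tauberian and Schwartz theorems for radial functions on symmetric spaces, *Pacific J. Math.* 249 (2011), 199–210.

[Ni] N. Nikolski, In search of the invisible spectrum, *Ann. Inst. Fourier* 49 (1999), 1925–1998.

[Ny] B. Nyman, *On the one-dimensional translation group and semi-group in certain function spaces*, thesis, Uppsala, 1950.

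[PS] S. Pusti, A. Samanta, Wiener Tauberian theorem for rank one semisimple Lie groups, arXiv:1508.06199.

[R1] T. Rana, A genuine analogue of Wiener Tauberian theorem for $\mathrm{SL}(2,\mathbb R)$, arXiv:1910.00840.

[R2] T. Rana, Wiener Tauberian theorems for certain Banach algebras on real rank one semisimple Lie groups, *J. Aust. Math. Soc.* 116 (2024), 68–95.

[Si] A. Sitaram, An analogue of the Wiener-Tauberian theorem for spherical transforms on semisimple Lie groups, *Pacific J. Math.* 89 (1980).

[Sk] H. Skoda, Application des techniques $L^2$ à la théorie des idéaux d'une algèbre de fonctions holomorphes avec poids, *Ann. Sci. École Norm. Sup.* (4) 5 (1972).

[TV] P. C. Trombi, V. S. Varadarajan, Spherical transforms on semisimple Lie groups, *Ann. of Math.* 94 (1971).
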